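\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Res}{\operatorname{Res}}

\title{Real and $q$-adic interpolation determinants\\ for the Lebesgue--Nagell equation $a^2-D=b^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lombardo recently solved $a^2-D=b^p$ for $D=2,3,5$. We solve this equation in coprime integers when $D$ is any odd power of $41$ or of $73$, and for odd $b$ when $D$ is any odd power of $89$. These cases were left open by Bennett and Siksek. The main tool is an explicit bound for $p$, linear in the regulator of $\Q(\sqrt D)$, which holds when $b$ is odd and $p$ does not divide the class number. It covers all squarefree $D>1$ and all odd powers of primes $q\ge37$. We also show that $n\ll |D|^{1/2}\log^3(2|D|)$ whenever $a^2-D=b^n$ with $D\neq0$ and $|b|>1$.
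\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{Lebesgue--Nagell equation}
\begin{equation}\label{eq:main}
a^2-D=b^n,
\end{equation}
in which $D\ne0$ is a given integer and the unknowns are integers $a$, $b$ and $n\ge3$. We write $p$ for $n$ when the exponent is an odd prime. For negative $D$ and odd $b$, large exponents are controlled by the primitive divisor theorem \cite{BHV}. For positive $D$ the units of $\Q(\sqrt D)$ stand in the way, and far fewer cases are settled. Lombardo \cite[Theorem~1.1]{Lo} recently proved that, for $D\in\{2,3,5\}$, every solution with odd prime exponent has $b=\pm1$. We solve the equation for infinitely many further positive $D$.

\begin{theorem}\label{thm:main}
Let $m$ be an odd positive integer and $D=q^m$. Consider the solutions of \eqref{eq:main} with $a>0$ and $q\nmid a$.
\begin{enumerate}
\item For $q=41$ they are $(m,a,b,n)=(1,7,2,3)$, $(1,3,-2,5)$, $(1,13,2,7)$ and $(3,411,10,5)$.
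\item For $q=73$ they have $m=1$, and are $(a,b,n)=(3,-4,3)$, $(9,2,3)$, $(10,3,3)$, $(17,6,3)$, $(611,72,3)$, $(6717,356,3)$ and $(37,\pm6,4)$.
\item For $q=89$ the only one with $b$ odd is $(m,a,b,n)=(1,408,55,3)$.
\end{enumerate}
\end{theorem}

What is new here is that no exponent beyond $1000$ occurs with $b$ odd; the other cases are recalled in Section~\ref{sec:known}. We deduce this from a bound for the exponent that is uniform in $D$. Let $h_D$ be the class number of $\Q(\sqrt D)$. For nonsquare $D>0$, let $\alpha_D$ be the smallest unit of this field that exceeds $1$ and has norm $+1$.

\begin{theorem}\label{thm:bound}
Let $p$ be an odd prime. Suppose that $D>1$ is squarefree, or that $D=q^m$ with $m\ge3$ odd and $q\ge37$ a prime different from $p$. If $p\nmid h_D$ and $a^2-D=b^p$ with $|b|>1$ and $\gcd(b,2D)=1$, then
\[
p<\max\{1000,\ 65\log\alpha_D\}.
\]
If moreover $D$ is squarefree and $b>10^{1000}$, then $p<28\log\alpha_D$.
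\end{theorem}

For general squarefree $D\not\equiv1\pmod 8$, the bound of \cite[Remark~2.15]{Lo} is more than quadratic in the regulator and gives $p\ll D^{1+\varepsilon}$. Theorem~\ref{thm:bound} gives $p\ll\sqrt D\log D$, which is also the size of the class number bound for negative $D$. For $D=2,3,5$ and $b>10^{1000}$, its last inequality reads $p\le47$, $31$, $23$. The corresponding bounds in \cite[Theorem~5.1]{Lo} are $47$, $37$, $23$, and they rely on a modular sieve and on parameters tuned to each $D$. For $D=q^m$, the earlier bound of Bugeaud \cite{Bu97} is $4.5\cdot10^6q^2\log^2q$. We now get $p<1000$ for $q=37,41,73,89$.

If we do not ask for explicit constants, all the hypotheses can be removed.

\begin{theorem}\label{thm:all}
There is an effective absolute constant $c$ such that, for every integer $D\neq0$, every solution of \eqref{eq:main} with $|b|>1$ satisfies $n\le c\,|D|^{1/2}\log^3(2|D|)$.
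\end{theorem}

We now outline the proof of Theorem~\ref{thm:bound}. The number $\gamma=(a+\sqrt D)/(a-\sqrt D)$ is a unit times a $p$-th power. It is close to $1$ at the real places when $b^p$ is much larger than $D$, and close to $1$ at $q$ when $D$ is a high power of $q$. We use interpolation determinants \cite{La,LMN}, together with Lombardo's observation that the determinant is invariant up to sign under conjugation. We make three changes.

The first concerns the interpolation points, which we take in a box adapted to the lattice of $p$-th powers. The unknown unit then disappears from all estimates, and we need neither a sieve nor a lower bound for $b$.

The second is analytic. In place of the Bernstein ellipses of \cite{Lo}, we pass to a basis of Hermite--Pad\'e type and estimate the minors by means of Schur functions.

The third is that one determinant is made small at the real places and at $q$ simultaneously. The $q$-adic estimate follows the approach of Bugeaud and Laurent \cite{BL}, and several finite places were combined in \cite{Bu02}. It is efficient here because $q$ ramifies, so that every unit of norm $1$ is congruent to $\pm1$ modulo the prime above $q$.

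We fall short of two natural goals. One is to treat the odd powers of all primes below $100$. The case $q=89$ with $b$ even leads to three logarithms and remains open. So do $q=17,37$, and $q=3,5$ with $m\ge3$, where solutions with $b=\pm1$ exist. The other is the bound $n\ll\log(2|D|)$ predicted by the $abc$ conjecture, from which Theorem~\ref{thm:all} is still far.

\subsection{Known results for $q=41,73,89$}\label{sec:known}

Individual values $D\le100$ were studied by Barros \cite{Ba}, whose work overlaps with the subcase $m=1$. For the full families we use the next two theorems. In both, $D=q^m$ with $m$ odd, $a>0$ and $q\nmid a$.

\begin{theorem}[Bennett--Siksek {\cite[Theorem~3, Tables~1 and~2]{BS}}]\label{thm:BS}
For $q\in\{41,73,89\}$, the solutions of \eqref{eq:main} with $3\le n\le1000$ are those listed in Theorem~\ref{thm:main}, together with some solutions having $q=89$ and $b$ even. For $q=73$ there is no solution with $n>1000$ and $b$ even.
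\end{theorem}

The solutions with $b=356$ and $b=55$ appear in Table~1 of \cite{BS}, which treats $n=3$. They are missing from the list displayed in Theorem~3 of the arXiv version.

\begin{theorem}[Bennett--Michaud-Jacobs--Siksek {\cite[Theorem~1]{BMS}}]\label{thm:BMS}
For $q=41$, the solutions of \eqref{eq:main} with $b$ even are the four listed in Theorem~\ref{thm:main}.
\end{theorem}

The three families with $b$ odd are listed as unsolved in \cite[\S1]{BMS}. The modular method is obstructed there because $q+8$ or $q-8$ is a square.

\subsection{Structure of the paper}

Section~\ref{sec:lattice} attaches a lattice to a solution, and Section~\ref{sec:analytic} collects the analytic estimates. The determinant is constructed and bounded in Section~\ref{sec:det}. Theorems~\ref{thm:bound} and~\ref{thm:main} are proved in Section~\ref{sec:app}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, independently of the rest.

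\paragraph{Conventions.} A bar denotes conjugation in $F=\Q(\sqrt D)$, and $V(x)$ is the Vandermonde determinant of a tuple $x$.

\paragraph{Computations.} Apart from those behind Theorems~\ref{thm:BS} and~\ref{thm:BMS}, we only need the evaluations of elementary functions recorded in Section~\ref{sec:app}.

\section{The lattice attached to a solution of Equation~\eqref{eq:main}}\label{sec:lattice}

Until the end of Section~\ref{sec:app}, the integers $D,p,a,b$ are as in Theorem~\ref{thm:bound}, with $a>0$. In the \emph{prime power case} $D=q^m$, we let $\fq$ be the prime of $F$ above $q$ and $v$ its normalised valuation. As $q$ ramifies, $\bar x\equiv x\pmod\fq$ for every $\fq$-integral $x$. The following factorisation is classical; compare \cite[Lemmas~2.2 and~2.5]{Lo}.

\begin{lemma}\label{lem:factor}
We have $a+\sqrt D=\varepsilon\pi^p$, where $\pi\in\Ocal_F$ is coprime to $\bar\pi$, $\pi\bar\pi=\pm b$, and $\varepsilon$ is a unit that is not a $p$-th power.
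\end{lemma}

\begin{proof}
The ideals $(a\pm\sqrt D)$ are coprime with product $(b)^p$, and $p\nmid h_D$. This gives the factorisation. If $\varepsilon$ is a $p$-th power we may take $\varepsilon=1$, so that $\pi^p-\bar\pi^p=2\sqrt D$. With $A=|\pi|$ and $B=|\bar\pi|$, the rational integer $U=(\pi^p-\bar\pi^p)/(\pi-\bar\pi)$ satisfies
\[
U\ge\frac{A^p+B^p}{A+B}\ge\frac{A^{p-1}+B^{p-1}}2\ge|b|^{(p-1)/2}\ge3.
\]
Write $D=df^2$ with $d$ squarefree. Since $\pi-\bar\pi\in\Z\sqrt d$, we have $U\mid2f$. In the prime power case $U\equiv p\pi^{p-1}\not\equiv0\pmod\fq$. So $U\mid 2$ in both cases, a contradiction.
\end{proof}

Put $\gamma=(a+\sqrt D)/(a-\sqrt D)=\pm\varepsilon^2(\pi/\bar\pi)^p$, and choose $\alpha\in\{\alpha_D,-\alpha_D,\alpha_D^2\}$. The units modulo $p$-th powers form a group of order $p$ generated by $\alpha$. By Lemma~\ref{lem:factor} there is therefore an integer $c$, prime to $p$, such that
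\[
\Gamma:=\{(z,s)\in\Z^2:\alpha^z\gamma^s\in F^{\times p}\}=\{(z,s)\in\Z^2:z\equiv cs\pmod p\}.
\]
For $w=(z,s)\in\Gamma$, let $\xi(w)\in F$ be the real $p$-th root of $\alpha^z\gamma^s$. Then $\xi(w)$ has norm $1$ and is a unit times $(\pi/\bar\pi)^s$. It follows that $\xi:\Gamma\to F^\times$ is an injective homomorphism.

We measure the size of the solution and the share of $D$ in it by
\[
H=\tfrac12\log\max\{|b|^p,D\}\ge\tfrac p2\log3,\qquad \theta=\frac{\log D}{2H}\in(0,1].
\]
Since $a+\sqrt D\le(1+\sqrt2)e^H$, we have
\begin{equation}\label{eq:height}
\log|b|+\tfrac1p\log|\gamma|=\tfrac2p\log(a+\sqrt D)\le\tfrac2p(H+1).
\end{equation}
If $\theta<1$, then $b>0$, $\gamma>1$, $\log b=2H/p$, and
\begin{equation}\label{eq:small}
\sinh(\tfrac12\log\gamma)=\sqrt{D/b^p}=e^{-(1-\theta)H}.
\end{equation}
In the prime power case $v(\gamma-1)=m=2\theta H/\log q$.

\section{Analytic preliminaries}\label{sec:analytic}

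\subsection{Elementary lemmas}

\begin{lemma}\label{lem:elem}
For integers $M,r\ge1$ and $n\ge0$ we have
\[
\sum_{i=0}^{M-1}\log i!\ge\frac{M^2}2\Bigl(\log M-\frac32\Bigr),\qquad
\sum_{i=0}^{n-1}\Bigl\lfloor\frac ir\Bigr\rfloor\ge\frac{n^2}{2r}-\frac n2 .
\]
\end{lemma}

\begin{proof}
The first inequality holds for $M=1$. When $M$ increases by $1$, its right side grows by $\int_M^{M+1}(t\log t-t)\,dt$. By convexity this is at most $(M+\frac12)\log M-M+\frac1{2M}$, which is less than $\log M!$ by Stirling's formula. In the second inequality the two sides differ by $d(r-d)/(2r)$, where $d$ is the remainder of $n$ modulo $r$.
\end{proof}

\begin{lemma}\label{lem:vander}
Let $K\ge2$, $x_1,\dots,x_K\in[-1,1]$ and $y\in\mathbb R$. Then
\[
\log|V(x)|+y\sum_jx_j\le-\binom K2\log2+K\log K+\frac K2+\frac{Ky^2}{4(K-1)}.
\]
\end{lemma}

\begin{proof}
Write $x_j=\cos\phi_j$ and $r=1-1/K$, and set
\[
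k_{ij}=\log\bigl|(1-re^{\mathrm i(\phi_i-\phi_j)})(1-re^{\mathrm i(\phi_i+\phi_j)})\bigr|=-2\sum_{n\ge1}\frac{r^n}n\cos n\phi_i\cos n\phi_j .
\]
Since $|1-e^{\mathrm i\phi}|\le r^{-1/2}|1-re^{\mathrm i\phi}|$, we have $\log|x_i-x_j|\le k_{ij}-\log(2r)$. Put $\sigma=\sum_j x_j$. The series gives $\sum_{i,j}k_{ij}\le-2r\sigma^2$, and $k_{ii}\ge-2\log K$. Hence $\sum_{i<j}k_{ij}\le K\log K-r\sigma^2$. We conclude using $-\binom K2\log r\le K/2$ and $y\sigma-r\sigma^2\le y^2/(4r)$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $x_1,\dots,x_M$ lie on a segment in $\mathbb C$ with midpoint $0$ and length $2X$. For $1\le n\le M$, let $f_n(x)=\sum_{j\ge0}c_{nj}x^j/j!$ with $\sum_j|c_{nj}|^24^{-j}\le r_n^2$, where $r_n>0$. Then
\[
|\det(f_n(x_i))|\le2^MM^{M/2}e^{2X^2}\,\frac{X^{\binom M2}}{\prod_{i<M}i!}\,\prod_nr_n .
\]
\end{lemma}

\begin{proof}
The matrix is the product of $(c_{nj}2^{-j})_{n,j}$ and $((2x_i)^j/j!)_{j,i}$. We apply the Cauchy--Binet formula and the Cauchy--Schwarz inequality. The squared moduli of the maximal minors of the first factor sum to its Gram determinant, which is at most $\prod r_n^2$.

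The maximal minors of the second factor are indexed by the partitions $\lambda$ with at most $M$ parts. Up to sign they equal $V(2x)s_\lambda(2x)/\prod_i(\lambda_i+M-i)!$, where $s_\lambda$ is the Schur polynomial. Its coefficients are nonnegative, so $|s_\lambda(2x)|\le(2X)^{|\lambda|}s_\lambda(1,\dots,1)$. Let $\Pi_\lambda$ be the product of the hook lengths of $\lambda$. We use the standard identities (see \cite[Chapter~I]{Mac})
\[
\frac{s_\lambda(1,\dots,1)}{\prod_i(\lambda_i+M-i)!}=\frac1{\Pi_\lambda\prod_{i<M}i!},\qquad\sum_{|\lambda|=d}\Pi_\lambda^{-2}=\frac1{d!},
\]
the sum being over all partitions of $d$. They show that the squared moduli of these minors sum to at most $e^{4X^2}|V(2x)|^2/(\prod_{i<M}i!)^2$.

Finally, the monic Chebyshev polynomial of degree $j$ for the doubled segment is bounded on it by $2X^j$. Hadamard's inequality thus gives $|V(2x)|\le2^MM^{M/2}X^{\binom M2}$.
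\end{proof}

\subsection{A perturbed exponential determinant}

For $0<\omega<1$ and real $\nu$, put $\nu'=\nu-1.4\,\omega$ and
\[
\Psi(\omega,\nu)=2\omega^2+\max_{0\le\tau\le1}\Bigl\{0.4\,\tau-\frac{\tau^2}2\log\frac{1.329}\omega-(1-\tau)\nu'\Bigr\}.
\]
The function $\Psi$ is nondecreasing in $\omega$ and nonincreasing in $\nu$. As a maximum of convex functions, it is convex in $(\log\omega,\nu)$. Maximising over all real $\tau$ gives
\begin{equation}\label{eq:Psi}
\Psi(\omega,\nu)\le2\omega^2-\nu'+\frac{(\nu'+0.4)^2}{2\log(1.329/\omega)}.
\end{equation}

\begin{proposition}\label{prop:analytic}
Let $N=3K$ and $0<u_1\le u$, and suppose $3/N\le\omega<1$. For $1\le j\le N$, let $z_j,y_j$ be real numbers with $u|z_j|\le\omega N$ and $\sinh|y_j|\le e^{-\nu N}$. Define
\[
\mathcal D(\zeta)=\det\Bigl(\frac{z_j^k}{k!}\,e^{\ell(\zeta z_j+y_j)}\Bigr),
\]
with rows indexed by $0\le k<K$ and $\ell\in\{0,1,-1\}$. Then
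\[
\frac{\log|\mathcal D(u_1)|}{N^2}\le\frac16\log\frac1u+0.2416+\frac{\log(256uN)}{2N}+\Psi(\omega,\nu).
\]
\end{proposition}

\begin{proof}
By the maximum principle it suffices to bound $\mathcal D(\zeta)$ for $|\zeta|=u$. The points $x_j=\zeta z_j$ then lie on a segment as in Lemma~\ref{lem:minor}, with $X=\omega N$.

We first change basis. Let $t_0,t_1,t_2,\dots$ be the periodic sequence $0,1,-1,0,1,-1,\dots$. For $0\le n<N$ put
\[
\Phi_n(t)=\frac1{t-t_n}\prod_{i<n}\frac{1-t_it/4}{t-t_i},\qquad g_n(x,y)=\sum_{\ell=-1}^1e^{\ell y}\Res_{t=\ell}\bigl(\Phi_n(t)e^{tx}\bigr).
\]
Up to normalisation, the $\Phi_n$ are the Takenaka--Malmquist functions for the region $|t|>2$. Each $\Phi_n$ vanishes at infinity, so it is a linear combination of the fractions $(t-t_i)^{-\lfloor i/3\rfloor-1}$ with $i\le n$. The coefficient for $i=n$ is
\[
d_n=\prod_{i<n}(1-t_it_n/4)\prod_{i<n,\ t_i\ne t_n}(t_n-t_i)^{-1}.
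\]
Thus $\prod_n|d_n|=(3/4)^{K(K-1)}(5/8)^{K^2}\ge(15/32)^{K^2}$. Since $\Res_{t=\ell}\,e^{tx}(t-\ell)^{-k-1}=x^ke^{\ell x}/k!$, we obtain
\begin{equation}\label{eq:change}
|\mathcal D(\zeta)|\le u^{-3\binom K2}(32/15)^{K^2}\,|\det(g_n(x_j,y_j))|.
\end{equation}

Next we split $g_n(x_j,y_j)=f_n(x_j)+e_{nj}$, where $f_n(x)=g_n(x,0)$. If $\Phi_n(t)=\sum_jc_{nj}t^{-j-1}$ at infinity, then $f_n(x)=\sum_jc_{nj}x^j/j!$. On $|t|=2$, each factor of the product defining $\Phi_n$ has modulus $1/2$, so $|t\Phi_n(t)|\le2^{1-n}$. By Parseval's identity, Lemma~\ref{lem:minor} applies with $r_n=2^{1-n}$.

To bound $e_{nj}$, we integrate over the circle $|t-1|=2/5$. There the factors with $t_i=0,1,-1$ are at most $5/3$, $17/8$, $23/32$ in modulus. On $|t+1|=2/5$ the last two bounds are interchanged. Put $\kappa=1.37$. The product of the three bounds is less than $\kappa^3$, and the product over $i<n$ is at most $2\kappa^n$. Hence each of the residues at $\pm1$ has modulus at most $2\kappa^ne^{1.4X}$, and
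\[
|e_{nj}|\le4\kappa^ne^{1.4X}\sinh|y_j|\le4\kappa^ne^{-\nu'N}.
\]

The determinant in \eqref{eq:change} is a signed sum of $\binom{2N}N\le4^N$ products. Each consists of a minor of $(f_n(x_j))$, on a set $I$ of $M$ rows, and the complementary minor of $(e_{nj})$. We apply Lemma~\ref{lem:minor} to the first and Hadamard's inequality to the second. Since
\[
\prod_{n\in I}2^{-n}\prod_{n\notin I}\kappa^n\le\kappa^{N^2/2}(2\kappa)^{-\binom M2},
\]
each product has modulus at most
\[
4^NN^{N/2}e^{2X^2}\kappa^{N^2/2}e^{-\nu'N(N-M)}\cdot\frac{(X/2\kappa)^{\binom M2}}{\prod_{i<M}i!}.
\]
Put $\tau=M/N$. For $M>0$, Lemma~\ref{lem:elem} and $X\ge2\kappa$ bound the logarithm of the last fraction, divided by $N^2$, by
\[
\frac{\tau^2}2\Bigl(\log\frac\omega{2\kappa\tau}+\frac32\Bigr)\le0.4\,\tau-\frac{\tau^2}2\log\frac{1.329}\omega .
\]
Here we used $\log(0.8/\tau)\le0.8/\tau-1$ and $1.6\kappa e^{-1/2}>1.329$. The final bound also holds for $M=0$. To finish, insert these estimates in \eqref{eq:change}, noting that $3\binom K2=N^2/6-N/2$ and $\frac19\log\frac{32}{15}+\frac12\log\kappa<0.2416$.
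\end{proof}

\section{The interpolation determinant}\label{sec:det}

\subsection{Choice of parameters}

Fix an odd integer $L\ge3$ and an integer $K\ge2$, and put $N=KL$. Let $R$ and $S\le p$ be positive integers such that
\begin{equation}\label{eq:rank}
RS>\bigl(\sqrt{N-L}+\sqrt{L-1}\bigr)^2\qquad\text{or}\qquad(R-L+1)S\ge N.
\end{equation}
For an interval $J$, let $\Gamma(J,S)$ be the set of $(z,s)\in\Gamma$ with $z\in J$ and $0\le s<S$. If $J$ is half-open of length $pR$, this set has exactly $R$ points for each $s$. Rows will be indexed by the $N$ pairs $(k,\ell)$ with $0\le k<K$ and $|\ell|\le(L-1)/2$. The next lemma adapts the zero estimate of \cite[Lemme~5]{LMN}.

\begin{lemma}\label{lem:zero}
There are a half-open interval $J$ of length $pR$ and $N$ points $w_j=(z_j,s_j)$ of $\Gamma(J,S)$ such that
\[
\Delta:=\det\Bigl(\binom{z_j}k\xi(w_j)^\ell\Bigr)\ne0.
\]
\end{lemma}

\begin{proof}
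We first find $\Sigma_1,\Sigma_2\subset\Gamma$ with $|\Sigma_1|\ge L$, $|\Sigma_2|>N-L$ and $\Sigma_1+\Sigma_2\subset\Gamma(J,S)$. Under the second condition in \eqref{eq:rank}, take $\Sigma_1=\{(pi,0):0\le i<L\}$ and $\Sigma_2=\Gamma([0,p(R-L+1)),S)$.

Under the first condition, choose $\delta_1,\delta_2>0$ with sum $1$ such that $\delta_1^2RS>L-1$ and $\delta_2^2RS>N-L$. As $J_i$ runs over the translates of $[0,\delta_ipR)$, the set $\Sigma_i=\Gamma(J_i,\lceil\delta_iS\rceil)$ has on average at least $\delta_i^2RS$ points. We pick translates that reach the average, and put $J=J_1+J_2$. The inclusion holds because $\lceil\delta_1S\rceil+\lceil\delta_2S\rceil\le S+1$.

If the lemma fails, there is a relation $\sum_{\ell\in\Lambda}P_\ell(z)\xi(w)^\ell=0$ valid for all $w=(z,s)\in\Sigma_1+\Sigma_2$. Here $\Lambda$ is nonempty and the $P_\ell$ are nonzero polynomials of degree less than $K$. Since $\xi$ is injective and $|\Sigma_1|\ge L$, there are $|\Lambda|$ points $w_i'=(z_i',s_i')\in\Sigma_1$ such that the matrix $(\xi(w_i')^\ell)_{i,\ell\in\Lambda}$ is invertible. The polynomial $\det(P_\ell(T+z_i')\xi(w_i')^\ell)$ in $T$ has degree at most $N-L$, and its leading coefficient shows that it is nonzero. By the relation, it vanishes at the first coordinate of every point of $\Sigma_2$. These coordinates are distinct, because $S\le p$ and $p\nmid c$. This is a contradiction.
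\end{proof}

\subsection{Arithmetic lower bound}

Put
\[
G=\frac{L^2-1}8\,KS\Bigl(1-\frac N{3RS}\Bigr).
\]
Define $W=v(\Delta)\log q/(2N^2)$ in the prime power case, and $W=0$ for squarefree $D$. The entries of $\Delta$ are $\fq$-integral, so $W\ge0$. The following lemma extends \cite[Lemmas~4.7 and~4.8]{Lo}.

\begin{lemma}\label{lem:lower}
For every bijection $j\mapsto(k_j,\ell_j)$ from columns to rows we have $|\sum_j\ell_js_j|\le G$. Moreover,
\[
\log|\Delta|+G\log|b|\ge WN^2.
\]
\end{lemma}

\begin{proof}
Each of $0,\dots,S-1$ occurs at most $R$ times among the $s_j$. By Lemma~\ref{lem:elem}, a sum of $n$ of the $s_j$ is therefore at least $n^2/(2R)-n/2$, and by symmetry it is at most $n(S-1)-n^2/(2R)+n/2$. Two such sums differ by at most $n(S-n/R)$. Now
\[
\sum_j\ell_js_j=\sum_{i\ge1}\Bigl(\sum_{\ell_j\ge i}s_j-\sum_{\ell_j\le-i}s_j\Bigr),
\]
so its absolute value is at most $\sum_{i=1}^{(L-1)/2}iK(S-iK/R)=G$.

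Each term of the expansion of $\Delta$ is thus an algebraic integer times $(\pi/\bar\pi)^\sigma$ with $|\sigma|\le G$. Hence $b^{\lfloor G\rfloor}\Delta\in\Ocal_F$. Conjugation exchanges the rows $(k,\ell)$ and $(k,-\ell)$, so $\bar\Delta=\pm\Delta$. It follows that $|b^{\lfloor G\rfloor}\Delta|^2$ is a positive integer. In the prime power case it is divisible by $q^{v(\Delta)}$.
\end{proof}

\begin{proposition}\label{prop:qadic}
In the prime power case, let $0\le\lambda\le\theta H/N$.
\begin{enumerate}
\item If $\alpha\equiv1\pmod\fq$, then $W\ge\frac{L-1}L\bigl(\lambda-\frac{\lambda^2}{3.6}\bigr)$.
\item If $L=3$, then $W\ge\frac\lambda3-\frac{\lambda^2}{7.2}$ for any choice of $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=2\lambda N/\log q$, so that $\mu\le m$. Every $\xi=\xi(w)$ satisfies $\xi^2\equiv\xi\bar\xi=1\pmod\fq$.

Suppose that $\alpha\equiv1$. Then $\xi\equiv\xi^p\equiv1$. Since $p\ne q$, we get $\xi=\alpha^{z/p}\gamma^{s/p}$ in the group of principal units of $F_\fq$, which is a $\Z_q$-module. So row $(k,\ell)$ is the sum of a main part $\binom{z_j}k\alpha^{\ell z_j/p}$ and an error divisible by $\fq^m$. The error is zero when $\ell=0$. With $\delta=\alpha^{\ell/p}-1$, which has positive valuation, the main part expands as
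\[
\binom zk(1+\delta)^z=(1+\delta)^k\sum_{i\ge k}\binom ik\delta^{i-k}\binom zi .
\]
By the Cauchy--Binet formula, a minor of size $M$ made of main parts has valuation at least $\binom M2-\sum k$, the sum being over its rows.

Expand $\Delta$ by multilinearity, and consider a nonzero term in which $n$ rows are errors. Each $k$ occurs at most $L-1$ times among these rows. By Lemma~\ref{lem:elem}, the term has valuation at least
\[
n\mu+\binom{N-n}2-L\binom K2+\frac{n^2}{2(L-1)}-\frac n2
=\frac{Ln^2}{2(L-1)}-(N-\mu)n+\frac{(L-1)N^2}{2L}.
\]
Minimising over real $n$ gives $v(\Delta)\ge\frac{L-1}L(N\mu-\mu^2/2)$. Part~1 follows, because $\log q>3.6$.

For part~2, take the Laplace expansion of $\Delta$ along the $2K$ rows with $\ell=\pm1$. In each of the minors formed from these rows, multiply column $j$ by the $\fq$-unit $\xi(w_j)$. The rows become $\binom{z_j}k(\xi(w_j)^2)^\ell$ with $\ell\in\{0,1\}$, and $\xi^2=(\alpha^2)^{z/p}\gamma^{2s/p}$. The argument above applies with $(L,N)$ replaced by $(2,2K)$, and gives $v(\Delta)\ge K\mu-\mu^2/4$.
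\end{proof}

\subsection{Comparison with the analytic upper bounds}

\begin{proposition}\label{prop:compare}
Put $\rho=S/p$. Let $u\ge\frac1p\log|\alpha|$, $\chi\ge RS/N$, $\omega\ge\chi u/(2\rho)$ and $0<\nu\le H/N$.
\begin{enumerate}
\item If $L=3$, $\alpha>0$, $\theta<1$ and $3/N\le\omega<1$, then
\[
0\le\frac16\log\frac1u+0.2416+\frac{\log(256uN)}{2N}+\frac23\Bigl(1-\frac1{3\chi}\Bigr)\frac HN\rho+\Psi\bigl(\omega,(1-\theta)\nu\bigr)-W.
\]
\item If $L=5$ and $\rho\le1/(4e)$, then
\[
0\le\frac1{10}\Bigl(\log\frac{5\chi}{4\rho}+\frac32\Bigr)+\frac{5K\omega^2}{2(K-1)}+\frac{\log N}{2N}+\frac65\Bigl(1-\frac1{3\chi}\Bigr)\frac{H+1}N\rho-W.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde z_j$ be $z_j$ minus the midpoint of $J$. Then $|\tilde z_j|\le Z:=pR/2$, and $uZ=uRS/(2\rho)\le\omega N$. Row operations within each block of fixed $\ell$ replace $\binom{z_j}k$ by $\tilde z_j^k/k!$ without changing $\Delta$. The indices $\ell$ sum to zero, so we may also divide all the $\xi(w_j)$ by a common positive constant. Put $u_1=\frac1p\log|\alpha|$.

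In part~1 we have $\xi(w_j)>0$. Hence $\Delta$ is the determinant $\mathcal D(u_1)$ of Proposition~\ref{prop:analytic}, formed with the $\tilde z_j$ and with $y_j=\frac1p(s_j-\frac{S-1}2)\log\gamma$. By \eqref{eq:small}, $\sinh|y_j|\le e^{-(1-\theta)\nu N}$. It remains to apply Lemma~\ref{lem:lower}, with $\log b=2H/p$ and $G\le\frac13NS(1-\frac1{3\chi})$.

In part~2 we expand $\Delta$ along its five blocks. There are at most $5^N$ terms, one for each partition of the columns into sets $C_\ell$ of size $K$. By Lemma~\ref{lem:lower}, each term has modulus at most
\[
|\gamma|^{G/p}\prod_{\ell=-2}^2\frac{|V((\tilde z_j)_{j\in C_\ell})|}{\prod_{k<K}k!}\exp\Bigl(\ell u_1\sum_{j\in C_\ell}\tilde z_j\Bigr).
\]
Apply Lemma~\ref{lem:vander} to the points $\tilde z_j/Z$ with $y=\ell u_1Z$, and then Lemma~\ref{lem:elem}. As $\sum\ell^2=10$, we get
\[
\log|\Delta|\le\frac Gp\log|\gamma|+\frac{N^2}{10}\Bigl(\log\frac Z{2K}+\frac32\Bigr)+\frac{5K\omega^2N^2}{2(K-1)}+N\log N+\frac N2-\frac N2\log\frac Z2 .
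\]
We have $Z/2=RS/(4\rho)\ge eN$, so the last three terms add up to at most $\frac N2\log N$. Also $Z/(2K)\le5\chi/(4\rho)$ and $G\le\frac35NS(1-\frac1{3\chi})$. The result follows from Lemma~\ref{lem:lower} and \eqref{eq:height}.
\end{proof}

\section{Application to squarefree $D$ and to prime powers}\label{sec:app}

\subsection{Upper bounds on $p$}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose first that $p\ge\max\{1000,65\log\alpha_D\}$. Then $p\ge1009$ and $H\ge\frac p2\log3>554$. If $D$ is squarefree, write $\alpha_D=(x+y\sqrt D)/2$ with $x^2=Dy^2+4$ and $y\ge1$. This shows that $\alpha_D>\sqrt D$, and so $\theta<2/(65\log3)<0.03$. In the prime power case $\theta$ may be anywhere in $(0,1]$. We choose the parameters as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
Case&range of $\theta$&$\alpha$&$u$&$L$&$\nu$&$\chi_0$&$\rho_0$\\
\midrule
I&$(0,0.2]$&$\alpha_D$&$1/65$&$3$&$2.7$&$1.192$&$0.18$\\
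II&$[0.2,0.6]$&$\alpha_D^2$&$2/65$&$3$&$2.7$&$1.192$&$0.15$\\
III&$[0.6,1]$&$\pm\alpha_D$&$1/65$&$5$&$2.5$&$1.263$&$0.067$\\
\bottomrule
\end{tabular}
\end{center}
In Case~II we have $\alpha\equiv1\pmod\fq$, and in Case~III we choose the sign so that the same holds. Put
\[
K=\Bigl\lfloor\frac H{L\nu}\Bigr\rfloor,\qquad R=\Bigl\lfloor\frac{\chi_0N}{\rho_0p}\Bigr\rfloor,\qquad S=\Bigl\lceil\frac{\chi_0N}R\Bigr\rceil .
\]
Then $K\ge68$ in Cases I and~II, and $K\ge44$ in Case~III. From $N/p>\log3/(2\nu)-L/1009$ we get $R\ge1$ in Cases I and~II, and $R\ge4$ in Case~III. The definitions give
\[
\nu\le\frac HN<\nu\Bigl(1+\frac1K\Bigr),\qquad
\rho_0\le\rho\le\rho_0\Bigl(1+\frac1R\Bigr)+\frac1p,\qquad
\chi_0\le\frac{RS}N\le\chi_0\Bigl(1+\frac1{\rho_0p}\Bigr).
\]
The ratio $(\sqrt{N-L}+\sqrt{L-1})^2/N$ decreases with $N$ in our ranges. It is less than $1.1917$ for $(L,N)=(3,204)$, and less than $1.2621$ for $(L,N)=(5,220)$. So \eqref{eq:rank} holds. We may take $\chi=1.2$ in Cases I and~II and $\chi=1.282$ in Case~III, and we set $\omega=\chi u/(2\rho)$.

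Proposition~\ref{prop:compare} now yields, in the three cases,
\begin{align}
0&\le0.954+1.32\rho+\Psi\Bigl(\frac{0.6}{65\rho},\,2.7(1-\theta)\Bigr)-W,&&0.18\le\rho\le0.361,\tag{I}\\
0&\le0.840+1.32\rho+\Psi\Bigl(\frac{1.2}{65\rho},\,2.7(1-\theta)\Bigr)-W,&&0.15\le\rho\le0.301,\tag{II}\\
0&\le0.1623+0.1\log\frac{1.6025}\rho+\frac{0.00025}{\rho^2}+2.275\rho-W,&&0.067\le\rho\le0.085.\tag{III}
\end{align}

In Case~III, Proposition~\ref{prop:qadic}(1) with $\lambda=1.5$ gives $W\ge0.7$. With $0.7$ in place of $W$, the right side of (III) is convex in $\rho$. It is less than $-0.012$ at $\rho=0.067$ and less than $-0.016$ at $\rho=0.085$. This is a contradiction.

In Case~I with $\theta\le0.03$, which includes all squarefree $D$, we replace $\theta$ by $0.03$ and $W$ by $0$. In the rest of Case~I we replace $W$ by the bound of Proposition~\ref{prop:qadic}(2), and in Case~II by that of Proposition~\ref{prop:qadic}(1), both with $\lambda=2.7\theta$. The right sides of (I) and (II) are then convex in $(\log\rho,\theta)$. So they attain their maxima at the corners of the relevant rectangles. Table~\ref{tab} shows that they are negative there, again a contradiction. This proves the first inequality of the theorem.

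Now suppose that $D$ is squarefree, $b>10^{1000}$ and $p\ge28\log\alpha_D$. Since $\alpha_D\ge(3+\sqrt5)/2$, we have $p\ge29$. Also $H>1151p$ and $\theta<10^{-4}$. Take $\alpha=\alpha_D$, $u=1/28$, $L=3$, $\nu=2.4$ and $K=\lfloor H/7.2\rfloor$, so that $N>479p$. Let $S$ be the integer nearest to $0.34p$, and let $R=\lceil N/S\rceil+2$. The second condition in \eqref{eq:rank} holds, and $RS\le N+3S$. So we may take $\chi=1.003$ and $\omega=0.018/\rho$. Proposition~\ref{prop:compare} gives
\begin{equation}
0\le0.798+1.069\rho+\Psi(0.018/\rho,\,2.399),\qquad0.32\le\rho\le0.36.\tag{IV}
\end{equation}
The right side is convex in $\log\rho$, and by Table~\ref{tab} it is negative at both endpoints. This contradiction completes the proof.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccc}
\toprule
Inequality&$\rho$&$\theta$&$\omega$&$\log(1.329/\omega)$&$\Psi\le$&$W\ge$&right side $<$\\
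\midrule
(I)&$0.18$&$0.03$&$0.05128$&$3.2548$&$-1.207$&$0$&$-0.015$\\
(I)&$0.18$&$0.2$&$0.05128$&$3.2548$&$-1.131$&$0.1395$&$-0.078$\\
(I)&$0.361$&$0.03$&$0.02557$&$3.9508$&$-1.455$&$0$&$-0.024$\\
(I)&$0.361$&$0.2$&$0.02557$&$3.9508$&$-1.316$&$0.1395$&$-0.024$\\
\midrule
(II)&$0.15$&$0.2$&$0.12308$&$2.3794$&$-0.759$&$0.306$&$-0.026$\\
(II)&$0.15$&$0.6$&$0.12308$&$2.3794$&$-0.518$&$0.594$&$-0.073$\\
(II)&$0.301$&$0.2$&$0.06133$&$3.0758$&$-1.071$&$0.306$&$-0.139$\\
(II)&$0.301$&$0.6$&$0.06133$&$3.0758$&$-0.670$&$0.594$&$-0.026$\\
\midrule
(IV)&$0.32$&--&$0.05625$&$3.1624$&$-1.143$&--&$-0.002$\\
(IV)&$0.36$&--&$0.05000$&$3.2802$&$-1.188$&--&$-0.005$\\
\bottomrule
\end{tabular}
\caption{Values at the corners. The fourth and fifth columns are rounded, and the bounds for $\Psi$ come from \eqref{eq:Psi}.}\label{tab}
\end{table}

\subsection{The odd powers of $41$, $73$ and $89$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
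By Theorems~\ref{thm:BS} and~\ref{thm:BMS}, it suffices to exclude solutions with $n>1000$ and $b$ odd. We have $|b|>1$, since $b=\pm1$ would give an unlisted solution with exponent $3$. Choose a divisor $n'$ of $n$ that is $4$ or an odd prime. Then $(a,b^{n/n'})$ is a solution with exponent $n'$. If $n'\le1000$, Theorem~\ref{thm:BS} forces the proper power $b^{n/n'}$ to be $3$ or $55$, which is impossible. So $n'=p$ is a prime greater than $1000$.

The three fields have class number $1$. They contain the units $32+5\sqrt{41}$, $1068+125\sqrt{73}$ and $500+53\sqrt{89}$, all of which are less than $2137$. Hence $65\log\alpha_D<130\log2137<997$. Since $q\nmid a$ implies $q\nmid b$, Theorem~\ref{thm:bound} applies and gives $p<1000$, a contradiction.
\end{proof}

\section{Arbitrary values of $D$}\label{sec:all}

We apply the geometry of numbers once, to a group containing both the units and the numbers that depend on the solution. Pasten \cite{Pa}, following Okazaki, recently used this device for Thue--Mahler and Mordell equations. We also need the following case of Matveev's theorem, in which $h$ is the absolute logarithmic height.

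\begin{theorem}[{\cite[Corollary~2.3]{Mat}}; see also {\cite[Theorem~1.1]{Bu22}}]\label{thm:Matveev}
Let $k\le4$, and let $\xi_1,\dots,\xi_k$ be nonzero elements of a number field of degree at most $2$. Fix nonzero logarithms $\log\xi_i$, and let $A_i\ge\max\{2h(\xi_i),|\log\xi_i|,1\}$. If $\Lambda=\sum c_i\log\xi_i\ne0$ with $c_i\in\Z$ and $c_k\ne0$, then
\[
\log|\Lambda|\ge-CA_1\cdots A_k\log(eB),\qquad B=\max_i|c_i|A_i/A_k,
\]
where $C$ is an effective absolute constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
All implied constants are absolute and effective. We may assume $|b|^n\ge(4|D|)^6$, since otherwise $n\ll\log(2|D|)$. Then $\gamma=(a+\sqrt D)/(a-\sqrt D)$ satisfies
\[
0<|\gamma-1|\le4|D|^{1/2}|b|^{-n/2}\le|b|^{-n/3}.
\]
So its principal logarithm satisfies $0<|\log\gamma|\le2|b|^{-n/3}$.

If a prime $\mathfrak l$ of $F$ has $v_{\mathfrak l}(\gamma)>0$, then $v_{\mathfrak l}(a-\sqrt D)=v_{\mathfrak l}(2\sqrt D)$. It follows that
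\begin{equation}\label{eq:val}
v_{\mathfrak l}(\gamma)=n\,v_{\mathfrak l}(b)-v_{\mathfrak l}(4D).
\end{equation}
The same holds for $\gamma^{-1}$.

Suppose that $D$ is not a square. The primes with $v_{\mathfrak l}(\gamma)>0$ are split, and no two of them are conjugate. Let $\mathfrak b=\prod\mathfrak l^{v_{\mathfrak l}(b)}$ and $\mathfrak e=\prod\mathfrak l^{v_{\mathfrak l}(4D)}$, the products being over these primes. The norms of $\mathfrak b$ and $\mathfrak e$ are at most $|b|$ and $4|D|$.

Consider the group of triples $(\xi,i,j)$, where $\xi\in F$ has norm $1$, $i,j\in\Z$, and $(\xi)=(\mathfrak b/\bar{\mathfrak b})^i(\mathfrak e/\bar{\mathfrak e})^j$. By \eqref{eq:val} it contains $(\gamma,n,-1)$. Map such a triple to
\[
\bigl(i\log|b|,\ j\log(4|D|),\ \log|\xi|\bigr),
\]
omitting the last coordinate if $D<0$. The kernel consists of roots of unity, and the image is a lattice of rank $3$ or $2$. Put $\mathcal R=\log\alpha_D$ for $D>0$ and $\mathcal R=1$ for $D<0$. Every pair $(i,j)$ for which $\mathfrak b^i\mathfrak e^j$ is principal occurs, so the covolume is at most
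\[
\Omega=h_D\mathcal R\log|b|\log(4|D|).
\]
In the maximum norm, a nonzero lattice vector $g$ has $\|g\|\ge\log2$, and a corresponding $\xi$ has $2h(\xi)\le3\|g\|$.

By Minkowski's second theorem, a reduced basis $(g_i)$ satisfies $\prod\|g_i\|\ll\Omega$. Lift it to elements $\xi_i$, and write the image of $(\gamma,n,-1)$ as $\sum c_ig_i$. This vector has norm $n\log|b|$, so Cramer's rule gives $|c_i|\,\|g_i\|\ll n\log|b|$. Some $g_i$ with $c_i\ne0$ has nonzero first coordinate, and hence norm at least $\log|b|$. We place it last.

Choose the $\log\xi_i$ with imaginary parts in $(0,2\pi]$. Every root of unity in $F$ has order dividing $12$, so
\[
12\log\gamma=c_0\log(-1)+\sum_i12c_i\log\xi_i
\]
with $\log(-1)=\pi\mathrm i$ and an integer $c_0$ satisfying $|c_0|\ll n\log|b|$. Apply Theorem~\ref{thm:Matveev} with $A_0=\pi$ and $A_i=20\|g_i\|$. Then $B\ll n$, and we obtain $n\log|b|\ll\Omega\log n$. The class number formula gives $h_D\mathcal R\ll|D|^{1/2}\log(2|D|)$. Therefore $n/\log n\ll|D|^{1/2}\log^2(2|D|)$, which implies the stated bound.

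If $D$ is a square, \eqref{eq:val} gives $\gamma=\xi_1\xi_2^n$ with positive rationals $\xi_1,\xi_2$ of height at most $\log(4D)$ and $\log|b|$. The same application of Theorem~\ref{thm:Matveev} yields $n/\log n\ll\log(4D)$, which is stronger than required.
\end{proof}

\begin{thebibliography}{LMN95}

\bibitem[Ba10]{Ba} C.~F. Barros, \emph{On the Lebesgue--Nagell equation and related subjects}, PhD thesis, University of Warwick, 2010.

\bibitem[BMS23]{BMS} M.~A. Bennett, P.~Michaud-Jacobs and S.~Siksek, \emph{$\Q$-curves and the Lebesgue--Nagell equation}, J. Th\'eor. Nombres Bordeaux 35 (2023); arXiv:2202.09219.

\bibitem[BS23]{BS} M.~A. Bennett and S.~Siksek, \emph{Differences between perfect powers: prime power gaps}, Algebra Number Theory 17 (2023), no.~10; arXiv:2110.05553.

\bibitem[BHV01]{BHV} Yu.~Bilu, G.~Hanrot and P.~M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. 539 (2001), 75--122.

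\bibitem[Bu97]{Bu97} Y.~Bugeaud, \emph{On the Diophantine equation $x^2-p^m=\pm y^n$}, Acta Arith. 80 (1997), 213--223.

\bibitem[Bu02]{Bu02} Y.~Bugeaud, \emph{Linear forms in two $m$-adic logarithms and applications to Diophantine problems}, Compositio Math. 132 (2002), 137--158.

\bibitem[Bu22]{Bu22} Y.~Bugeaud, \emph{$B'$}, arXiv:2209.00275.

\bibitem[BL96]{BL} Y.~Bugeaud and M.~Laurent, \emph{Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques}, J. Number Theory 61 (1996), 311--342.

\bibitem[La08]{La} M.~Laurent, \emph{Linear forms in two logarithms and interpolation determinants II}, Acta Arith. 133 (2008), 325--348.

\bibitem[LMN95]{LMN} M.~Laurent, M.~Mignotte and Yu.~Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory 55 (1995), 285--321.

\bibitem[Lo26]{Lo} D.~Lombardo, \emph{Interpolation determinants and the Lebesgue--Nagell equation $a^2-D=b^p$}, arXiv:2609.23899.

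\bibitem[Mac95]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mat00]{Mat} E.~M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II}, Izv. Math. 64 (2000), 1217--1269.

\bibitem[Pa26]{Pa} H.~Pasten, \emph{Power-saving bounds for Thue--Mahler and Mordell equations}, arXiv:2608.23559.

\end{thebibliography}
\end{document}
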